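\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}^1}
\newcommand{\End}{{\rm End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Almost split sequences in subcategories without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cA$ be an exact category with right almost split sequences. By a theorem of Liu, Ng and Paquette, an Ext-finite Krull-Schmidt exact subcategory $\cC$ inherits this property exactly when the translates in $\cA$ of its indecomposable non-Ext-projective objects have right injectively stable $\cC$-approximations. We give a short proof, in which each implication follows from one extremal choice and the Hom-Ext exact sequences. It uses neither duality nor minimal approximations, and it shows that Ext-finiteness can be relaxed to an ascending chain condition.
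\end{abstract}

\maketitle

\section*{Introduction}

The link between almost split sequences in a subcategory and approximations goes back to the work of Auslander and Smal{\o} on modules over artin algebras; see \cite{AuS}. Kleiner described the first term of such a sequence through a minimal approximation of the usual translate; see \cite{Kle}. For Hom-finite triangulated categories, J{\o}rgensen showed that the existence of this approximation is necessary as well as sufficient, and Ng deduced a version for modules; see \cite{Jor, Ng}. Liu, Ng and Paquette then obtained the criterion for exact categories, which need not have projective or injective objects; see \cite[(3.7)]{LNP}. More recently, Iyama, Nakaoka and Palu have studied the passage to subcategories for extriangulated categories; see \cite[(5.15), (5.16)]{INP}.

The proofs of the criterion in \cite{Jor} and \cite{LNP} share a common plan. For the sufficiency, one takes a minimal approximation, establishes a form of Wakamatsu's lemma for it, and shows by a socle argument that its domain is indecomposable. In \cite{LNP}, this involves splitting idempotents in the stable category, a theorem of Krause and Saor\'{\i}n \cite{KSa}, and a functorial characterization of almost split sequences. For the necessity, one compares two non-degenerate bilinear forms, one for the category and one for the subcategory, by means of the duality for modules of finite length over the ground ring.

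The purpose of this note is to prove the theorem of Liu, Ng and Paquette without this apparatus. For the sufficiency, we take an approximation with the fewest indecomposable summands and work with just one of them. The computation is the one underlying Wakamatsu's lemma, as in \cite[(2.1)]{Jor} and \cite[(3.3)]{LNP}, but it now takes place in a single local ring, so that neither minimality nor indecomposability has to be proved. For the necessity, we choose a partial factorization whose remainder has a maximal kernel, and observe that a non-trivial remainder would allow this kernel to grow. We have not met this substitute for duality in the literature. Apart from the Hom-Ext exact sequences, the two arguments need only two classical lemmas, which are proved in Section 1. The theorem is proved in Section 2. Section 3, on which the theorem does not depend, recovers the finer statements of \cite{LNP} about minimal approximations.

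\section{Preliminaries}

Our terminology is that of \cite{LNP}. Thus $\cA$ denotes an {\it exact category}, meaning a full extension-closed subcategory of an abelian category. Given $\xi\in\Ext(W,L)$, we write $q\xi$ for its pushout along $q: L\to V$ and $\xi h$ for its pullback along $h: V\to W$. These products are biadditive and associative. If $\xi$ is represented by
$$0\longrightarrow L\stackrel{r}{\longrightarrow} E\stackrel{s}{\longrightarrow} W\longrightarrow 0,$$
then we call $r$ the {\it monomorphism} and $s$ the {\it epimorphism} of $\xi$. The exactness of the two Hom-Ext sequences gives the following rules; see \cite[Chapters III and XII]{Mac}.

\begin{enumerate}
\item[(E1)] We have $q\xi=0$ if and only if $q$ factors through $r$, and $\xi h=0$ if and only if $h$ factors through $s$. In particular, $r\xi=0$.

\item[(E2)] If $\zeta\in\Ext(W,V)$ and $\zeta s=0$, then $\zeta=q\xi$ for some $q$. If $\zeta\in\Ext(V,L)$ and $r\zeta=0$, then $\zeta=\xi h$ for some $h$.
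\end{enumerate}

A morphism $q: L\to V$ is {\it injectively trivial} if $q\xi=0$ for all $W\in\cA$ and all $\xi\in\Ext(W,L)$. Such morphisms form an ideal of $\cA$, and the symbol $\equiv$ will always denote congruence modulo this ideal. An object $Z$ is {\it Ext-projective} if $\Ext(Z,L)=0$ for all $L\in\cA$, and {\it strongly indecomposable} if $\End(Z)$ is local. Finite direct sums of strongly indecomposable objects are called {\it Krull-Schmidt}, and so is a category all of whose objects are of this form.

A morphism $v: Y\to Z$ is {\it right almost split} if the morphisms to $Z$ which factor through $v$ are exactly the non-retractions, and {\it right minimal} if every $e\in\End(Y)$ with $ve=v$ is invertible. The left-hand notions are dual. A short exact sequence $\delta: 0\to X\to Y\to Z\to 0$ is {\it almost split} if its monomorphism is left minimal and left almost split, while its epimorphism is right minimal and right almost split. One then writes $X=\tau_{\cA}Z$ and $Z=\tau^-_{\cA}X$. By (E1), the elements of $\End(Z)$ with no right inverse form the right ideal $\{h \mid \delta h=0\}$. Hence $Z$ is strongly indecomposable, and dually so is $X$.

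The first lemma is the elementary fact behind the bilinear forms of Gabriel and Roiter; see \cite[(9.3)]{GaR} and \cite[(2.2)]{LNP}.

\begin{Lemma}\label{divide}
Let $\delta: 0\to X\stackrel{u}{\to} Y\stackrel{v}{\to} Z\to 0$ be a short exact sequence in $\cA$, and let $L\in\cA$.
\begin{enumerate}[$(1)$]
\item If $v$ is right almost split and $\xi\in\Ext(Z,L)$ is non-zero, then $q\xi=\delta$ for some $q: L\to X$.
\item If $u$ is left almost split and $q: L\to X$ satisfies $q\not\equiv 0$, then $q\xi=\delta$ for some $\xi\in\Ext(Z,L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The epimorphism $s$ of $\xi$ is not a retraction, so $\delta s=0$ by (E1). Now apply (E2).

(2) Choose $\zeta\in\Ext(W,L)$ with $q\zeta\ne 0$. The monomorphism $r$ of $q\zeta$ is not a section, so $r\delta=0$ by (E1). By (E2), $\delta=q\zeta h$ for some $h: Z\to W$. Take $\xi=\zeta h$.
\end{proof}

The second lemma is the usual test for almost split sequences, due to Auslander and Reiten; see \cite{AuR}.

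\begin{Lemma}\label{test}
Let $\eta: 0\to M\stackrel{r}{\to} N\stackrel{s}{\to} Z\to 0$ be a short exact sequence in $\cA$ with $M$ and $Z$ strongly indecomposable. If $s$ is right almost split, then $\eta$ is almost split.
\end{Lemma}

\begin{proof}
Note that $\eta\ne 0$. So if $a\in\End(M)$ satisfies $a\eta=\eta$, then $1-a$ is not invertible, and hence $a$ is invertible. Suppose that $p: M\to L$ does not factor through $r$. Then $p\eta\ne 0$, and Lemma \ref{divide}(1) gives $q$ with $qp\eta=\eta$. Thus $qp$ is invertible and $p$ is a section. Since $r$ is not a section, it is left almost split.

If $e\in\End(N)$ satisfies $se=s$, then it restricts to some $a\in\End(M)$ with $a\eta=\eta$. As $a$ is invertible, so is $e$ by the Five Lemma. Thus $s$ is right minimal. Dually, since $\eta\neq 0$ and $\End(Z)$ is local, $r$ is left minimal.
\end{proof}

\section{Almost split sequences in subcategories}

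From now on, $\cC$ is an {\it exact subcategory} of $\cA$, that is, a full subcategory closed under extensions. An extension in $\cA$ whose end terms lie in $\cC$ is thus an extension in $\cC$, and the two lemmas apply to $\cC$ as well as to $\cA$. The symbol $\equiv$ continues to refer to $\cA$.

A {\it right injectively stable $\cC$-approximation} of $X\in\cA$, or an {\it approximation} for short, is a morphism $f: M\to X$ with $M\in\cC$ such that every $q: L\to X$ with $L\in\cC$ satisfies $q\equiv fp$ for some $p: L\to M$. We first pass from approximations to almost split sequences.

\begin{Prop}\label{suff}
Let $\delta\in\Ext(Z,X)$ be almost split in $\cA$, where $Z$ lies in $\cC$ and is not Ext-projective in $\cC$. If $\cC$ is Krull-Schmidt and $X$ has an approximation, then $\cC$ has an almost split sequence ending with $Z$.
\end{Prop}

\begin{proof}
Choose an approximation $(f_1,\ldots,f_n): M_1\oplus\cdots\oplus M_n\to X$, with the $M_i$ strongly indecomposable in $\cC$ and with $n\ge 0$ as small as possible. There is a non-zero $\xi\in\Ext(Z,L)$ with $L\in\cC$, so by Lemma \ref{divide}(1) some morphism $L\to X$ is not injectively trivial. Hence $n\ge 1$. Since $f_1$ cannot be omitted, $f_1\not\equiv 0$. By Lemma \ref{divide}(2), there exists $\eta\in\Ext(Z,M_1)$ with $f_1\eta=\delta$. In particular, $\eta\ne 0$.

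Let $h: W\to Z$ be a non-retraction in $\cC$, and let $r: M_1\to E$ be the monomorphism of $\eta h$. Since $f_1\eta h=\delta h=0$, we have $f_1=qr$ for some $q: E\to X$ by (E1). Since $E\in\cC$, we have $q\equiv f_1p_1+\cdots+f_np_n$ with $p_i: E\to M_i$. Therefore
$$f_1(1-p_1r)\equiv f_2p_2r+\cdots+f_np_nr.$$
If $1-p_1r$ were invertible, then $f_1$ could be omitted from the approximation. As $\End(M_1)$ is local, $p_1r$ is therefore invertible. So $r$ is a section, that is, $\eta h=0$. By (E1), the epimorphism of $\eta$ is right almost split in $\cC$, and by Lemma \ref{test}, $\eta$ is almost split in $\cC$.
\end{proof}

For the opposite passage, $\cC$ need not be Krull-Schmidt.

\begin{Prop}\label{nec}
Let $\delta\in\Ext(Z,X)$ be almost split in $\cA$, and let $\eta\in\Ext(Z,M)$ be almost split in $\cC$. Assume that $\Ext(Z,L)$ is a noetherian right $\End(Z)$-module for each $L\in\cC$. Then $f\eta=\delta$ for some $f: M\to X$, and every such $f$ is an approximation of $X$.
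\end{Prop}

\begin{proof}
The morphism $f$ exists by Lemma \ref{divide}(1). Given $q: L\to X$ with $L\in\cC$, consider all the expressions
$$q=fp+gr, \quad\mbox{where } E\in\cC,\ \ p: L\to M,\ \ r: L\to E,\ \ g: E\to X.$$
One of them is given by $p=0$, $r=1_L$ and $g=q$. Choose one for which the submodule
$$K(r)=\{\xi\in\Ext(Z,L)\mid r\xi=0\}$$
is maximal among those which occur. It suffices to show that $gr\equiv 0$.

Suppose not. By Lemma \ref{divide}(2), $gr\xi=\delta$ for some $\xi\in\Ext(Z,L)$. Then $r\xi\ne 0$, and Lemma \ref{divide}(1), applied in $\cC$, gives $w: E\to M$ with $wr\xi=\eta$. Hence
$$(g-fw)\,r\xi=\delta-f\eta=0.$$
By (E1), $g-fw=g'r'$ for some $g'$, where $r': E\to E'$ is the monomorphism of $r\xi$. As $E'\in\cC$, we obtain a new expression
$$q=f(p+wr)+g'(r'r).$$
Now $K(r'r)$ contains both $K(r)$ and $\xi$, whereas $\xi\notin K(r)$. This contradicts our choice.
\end{proof}

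One says that an exact category {\it has right almost split sequences} if an almost split sequence ends with each indecomposable object which is not Ext-projective. {\it Ext-injective} objects, {\it left projectively stable $\cC$-approximations}, and the property of {\it having left almost split sequences} are defined by passing to the opposite category. An exact category linear over a commutative ring $R$ is {\it Ext-finite} if all its $\Ext$-modules have finite $R$-length. The two propositions now yield the theorem of Liu, Ng and Paquette \cite[(3.7)]{LNP}.

\begin{Theo}\label{main}
Let $R$ be a commutative artinian ring, $\cA$ an exact $R$-category, and $\cC$ an Ext-finite Krull-Schmidt exact subcategory of $\cA$.
\begin{enumerate}[$(1)$]
\item Suppose that $\cA$ has right almost split sequences. Then so does $\cC$ if and only if, for each indecomposable $Z\in\cC$ which is not Ext-projective in $\cC$, the object $\tau_{\cA}Z$ has a right injectively stable $\cC$-approximation.
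\item Suppose that $\cA$ has left almost split sequences. Then so does $\cC$ if and only if, for each indecomposable $X\in\cC$ which is not Ext-injective in $\cC$, the object $\tau^-_{\cA}X$ has a left projectively stable $\cC$-approximation.
\end{enumerate}
\end{Theo}

\begin{proof}
Let $Z$ be indecomposable and not Ext-projective in $\cC$. It is not Ext-projective in $\cA$, and it is indecomposable in $\cA$ because $\End(Z)$ is local. Under the hypothesis of (1), there is thus an almost split sequence $\delta\in\Ext(Z,\tau_{\cA}Z)$ in $\cA$. For $L\in\cC$, the module $\Ext(Z,L)$ has finite $R$-length, so it is noetherian over the $R$-algebra $\End(Z)$. By Propositions \ref{suff} and \ref{nec}, $\cC$ has an almost split sequence ending with $Z$ if and only if $\tau_{\cA}Z$ has an approximation. This proves (1), and (2) is (1) for the opposite categories.
\end{proof}

\noindent{\sc Remarks.} (1) The ring $R$ and Ext-finiteness served only to supply the chain condition in Proposition \ref{nec}. The sufficiency holds without them, which gives the generalization \cite[(3.5)]{LNP} of the theorem of Auslander and Smal{\o}.

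(2) Nothing changes if $Z$ is only required not to be Ext-projective in $\cA$. Indeed, if such a $Z$ is Ext-projective in $\cC$, then $0\to\tau_{\cA}Z$ is an approximation by Lemma \ref{divide}(2).

\section{Minimal approximations}

An approximation $f: M\to X$ is {\it minimal} if every $e\in\End(M)$ with $fe\equiv f$ is invertible modulo $\equiv$, and no non-zero direct summand of $M$ is Ext-injective in $\cA$. In \cite[(3.4), (3.6)]{LNP}, this notion is used to identify the almost split sequences of $\cC$. For completeness we derive these two statements as well, still without duality. The first paragraph of the first proof and the last paragraph of the second follow \cite{LNP}.

\begin{Prop}\label{min1}
Let $\delta\in\Ext(Z,X)$ be almost split in $\cA$ with $Z\in\cC$, and let $f: M\to X$ be a minimal approximation with $M$ non-zero and Krull-Schmidt. Then exactly one $\eta\in\Ext(Z,M)$ satisfies $f\eta=\delta$, and it is almost split in $\cC$.
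\end{Prop}

\begin{proof}
Let $W\in\cC$, and let $\zeta\in\Ext(W,M)$ have monomorphism $r$. If $f\zeta=0$, then $f=qr\equiv fpr$ for some $q$ and $p$. So $pr$ is invertible modulo $\equiv$, and $pr\zeta=0$ forces $\zeta=0$. Thus $f$ acts injectively on $\Ext(W,M)$.

Decompose $M$ into $n\ge 1$ strongly indecomposable summands, with injections $j_i$ and projections $\pi_i$. If $fj_i\equiv 0$, then $f(1-j_i\pi_i)\equiv f$, so $1-j_i\pi_i$ is invertible modulo $\equiv$. Since $\pi_i(1-j_i\pi_i)=0$, this gives $1=\pi_ij_i\equiv 0$, making the $i$-th summand Ext-injective in $\cA$. Hence $fj_i\not\equiv 0$, and by Lemma \ref{divide}(2), $fj_i\eta_i=\delta$ for some $\eta_i$. By injectivity, each $j_i\eta_i$ is the unique solution $\eta$ of $f\eta=\delta$. If $n\ge 2$, then $\eta_1=\pi_1\eta=\pi_1j_2\eta_2=0$, contrary to $\delta\ne 0$. So $M$ is strongly indecomposable. For a non-retraction $h: W\to Z$ in $\cC$, we have $f\eta h=\delta h=0$, whence $\eta h=0$. Now Lemma \ref{test} applies.
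\end{proof}

In the converse statement, $\Hom_{\overline{\cC}}(L,M)$ denotes the quotient of $\Hom(L,M)$ by the morphisms which are injectively trivial in the exact category $\cC$.

\begin{Prop}\label{min2}
Let $\cA$ be linear over a commutative ring $R$. Let $\delta\in\Ext(Z,X)$ and $\eta\in\Ext(Z,M)$ be almost split in $\cA$ and in $\cC$, respectively. Assume, for each $L\in\cC$, that $\Ext(Z,L)$ is noetherian over $\End(Z)$ or that $\Hom_{\overline{\cC}}(L,M)$ is artinian over $R$. Then there is a commutative diagram
$$\xymatrix@C=18pt@R=16pt{
\eta: & 0\ar[r] & M\ar[r]^{j}\ar[d]_f & N\ar[r]^{s}\ar[d]^g & Z\ar[r]\ar@{=}[d] & 0\\
\delta: & 0\ar[r] & X\ar[r]^{u} & Y\ar[r]^{v} & Z\ar[r] & 0.
}$$
In every diagram of this form, $f$ is a minimal approximation of $X$ and $g$ is an approximation of $Y$.
\end{Prop}

\begin{proof}
A morphism $f$ fits into such a diagram exactly when $f\eta=\delta$, so the diagram exists by Lemma \ref{divide}(1). The proof of Proposition \ref{nec} uses only the ascending chain condition on the submodules $K(r)$ of $\Ext(Z,L)$. This condition also holds if $\Hom_{\overline{\cC}}(L,M)$ is artinian. Indeed, let $K(r)\subsetneq K(r')$, and pick $\xi\in K(r')\setminus K(r)$. By Lemma \ref{divide}(1), $wr\xi=\eta$ for some $w$, and then $wr$ annihilates $K(r)$ but not $K(r')$. Thus a strictly ascending chain of such submodules has strictly descending annihilators in $\Hom_{\overline{\cC}}(L,M)$. Hence $f$ is an approximation.

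If $fe\equiv f$, then $1-e$ is not invertible because $f\not\equiv 0$, and so $e$ is invertible in the local ring $\End(M)$. Moreover, $M$ is indecomposable, and it is not Ext-injective because $\eta\ne 0$. Thus $f$ is minimal.

Finally, let $h: L\to Y$ with $L\in\cC$. The morphism $vh$ is a non-retraction in $\cC$, so $vh=st=vgt$ for some $t: L\to N$. Then $h-gt=uq$ for some $q: L\to X$. Writing $q\equiv fp$, we obtain $h\equiv gt+ufp=g(t+jp)$.
\end{proof}

\end{document}
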